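# Entanglement estimation of arbitrary two-qubit states with a quantum extreme learning machine at optimal shot scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum extreme learning machines (QELMs) infer properties of a quantum state from simple measurements on an untuned many-body system. Numerical work has shown that a random Ising network in an unknown state can estimate the entanglement of Werner states from single-spin averages. We prove that this machine works for any number $N\ge3$ of spins, and we extend it to all two-qubit states using collective pulses. Up to an exponentially small error caused by the reservoir state, accuracy $\delta$ costs $O(N/\delta^2)$ shots. A matching lower bound holds for all fields, evolution times and linear readouts. For noisy inputs, we determine the smallest error of any linear readout and show that the machine attains it. With individual pulses on the input, $n$-qubit states are reconstructed at the optimal cost $\Theta(N^{n-1}/\delta^2)$.

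## I. Introduction

Extreme learning machines pass data through a fixed random system and train only a linear output layer [1]. In their quantum version, and in quantum reservoir computing, that system is a quantum network, which can take quantum states directly as inputs [2,3]. The observables that a QELM can learn are the linear combinations of its effective measurement operators [4,5]. Such machines have been used experimentally to witness entanglement [6].

Assil, El Allati and Giorgi [7] studied a particularly economical QELM. Its reservoir is a transverse Ising model with random couplings, its state is unknown and changes with every input, and only single-spin averages are read. Their simulations, with five to seven qubits, show that it estimates the parameter of Werner states, tolerates input noise, and generalizes to noisy GHZ states. Gili et al. [8] later learned entanglement measures of general states numerically, using the full outcome distribution and several input copies. Other numerical studies address long evolution times [9] and shot noise [10].

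The cost of such a machine as it grows is less well understood. Scrambling can make local signals exponentially small [11], although symmetries can prevent this [12]. Analytical results are available for reservoirs built from small modules [13], for quenches with known ancillas and full bit-string readout [14], and for controllable systems under random driving [15]. To our knowledge, none of them gives the number of shots needed by an untuned reservoir in an unknown state with single-spin readout.

In this paper we determine how that number scales, and we remove the restriction to Werner states. All results are analytical. Section II defines the protocol. Section III states the results on accuracy, optimality, noise and larger inputs. The appendices contain the proofs.

## II. Protocol

*Reservoir –* As in Ref. [7], there are $N$ qubits with Pauli operators $X_i,Y_i,Z_i$ and Hamiltonian

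$$H=H_0+hM,\qquad H_0=\sum_{i<j}J_{ij}X_iX_j,\qquad M=\sum_iZ_i. \tag{1}$$

The couplings $J_{ij}$ are independent and uniform on $[-1/2,1/2]$. The first $n<N$ qubits carry the input, with $n=2$ until Sec. III A.

The other qubits start in an unknown state $R$ of dimension $D=2^{N-n}$. It is drawn independently for each input and kept for all shots on that input. We allow any unitarily invariant law for $R$. For traceless Hermitian $A$, invariance gives

$$\mathbb E\,\mathrm{Tr}(AR)=0,\qquad \mathbb E\,[\mathrm{Tr}(AR)]^2=\kappa\,\frac{\mathrm{Tr}A^2}{D},\qquad \kappa=\frac{D\,\mathbb E\,\mathrm{Tr}R^2-1}{D^2-1}\le\frac1{D+1}. \tag{2}$$

For the Hilbert–Schmidt measure, $\kappa=1/(D^2+1)$ [16]. Redrawing $R$ at every shot is equivalent to $R=\mathbb I/D$, for which $\kappa=0$.

*Input states –* The Werner states [17] are

$$\varrho_W(p)=\frac{\mathbb I-pS}{4},\qquad S=X_1X_2+Y_1Y_2+Z_1Z_2,\qquad 0\le p\le1 .$$

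A general input is $\varrho=2^{-n}(\mathbb I+\sum_Pr_PP)$, where $P$ runs over the non-identity Pauli strings.

We measure entanglement by the negativity $\mathcal N(\varrho)=\|\varrho^{T_B}\|_1-1$ [18]. For two qubits it is positive exactly when $\varrho$ is entangled [19], and $\mathcal N(\varrho_W(p))=\max\{0,(3p-1)/2\}$. Let $\hat\varrho$ be built from estimates $\hat r_P$. Partial transposition preserves the Hilbert–Schmidt norm, and $\|\cdot\|_1\le2^{n/2}\|\cdot\|_2$. Hence

$$|\mathcal N(\hat\varrho)-\mathcal N(\varrho)|^2\le\sum_P(\hat r_P-r_P)^2 . \tag{3}$$

*QELM protocol –* A *setting* consists of the following steps:

1. Apply a pulse $G$, a product of single-qubit unitaries, to the input.
2. Evolve under $H$ for a time $\Delta t$.
3. Measure every $Z_i$, and record its average $\hat x_i$ over $N_m$ shots.

A *linear readout* is an affine function of the averages from $K$ settings. Errors will be expressed through

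$$\nu=\frac1{N_m}+\kappa .$$

The protocol of Ref. [7] has one setting and no pulse. It cannot handle general states, because $H$ commutes with $Z^{\otimes N}$, so the mean features depend only on the part of $\varrho$ that commutes with $Z_1Z_2$. For example, the maximally entangled state $(|00\rangle+|01\rangle+|10\rangle-|11\rangle)/2$ has the same mean features as an equal mixture of two Bell states, which is separable.

We therefore add collective pulses. For each cyclic permutation $(a,b,c)$ of $(x,y,z)$, let $g_c$ be a rotation with $g_c^\dagger(X,Y,Z)g_c=(\sigma^a,\sigma^b,\sigma^c)$. Our *nine settings* are, for the three values of $c$:

- the pulse $g_c\otimes g_c$, with no evolution;
- the pulse $g_c\otimes g_c$, with evolution time $\Delta t$;
- the pulse $Xg_c\otimes Xg_c$, with evolution time $\Delta t$.

Since the law of $R$ is invariant, these pulses may be applied to all $N$ spins at once.

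Following Ref. [7], a noisy input is $(1-\varepsilon)\varrho_W(p)+\varepsilon\xi$, where $\xi$ is an independent random state. We draw $\xi$ from the Hilbert–Schmidt measure.

## III. Results

We use the natural scales of the all-to-all model,

$$h=\eta\sqrt N,\qquad \Delta t=\tau/\sqrt N,\qquad \tau\text{ uniform in }[\tau_0,\tau_1]. \tag{4}$$

Here $\eta\neq0$ and $0\le\tau_0<\tau_1$ are arbitrary and fixed. The time $\tau$ is drawn once, independently of the couplings. Thus neither the field nor the time is tuned.

**Theorem 1.** *For every $\gamma\in(0,1)$ there is a constant $C=C(\eta,\tau_0,\tau_1,\gamma)$ with the following property. For every $N\ge3$, with probability at least $1-\gamma$ over $J$ and $\tau$, there are unbiased linear readouts of spins 1 and 2 such that:*

*(a) With one setting and no pulse, $\mathbb E(\hat p-p)^2\le CN\nu$ for every Werner state.*

*(b) With the nine settings, $\mathbb E\sum_P(\hat r_P-r_P)^2\le CN\nu$ for every two-qubit state. Consequently,*

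$$\mathbb E\,|\mathcal N(\hat\varrho)-\mathcal N(\varrho)|^2\le CN\nu .$$

For Hilbert–Schmidt reservoir states, the error with infinitely many shots is $O(N4^{-N})$. Above this floor, $O(N/\delta^2)$ shots give accuracy $\delta$.

The proof also identifies the source of the signal. The singlet is an eigenstate of the Hamiltonian of the input pair, so the pair alone produces none. The sum of the two input magnetizations has mean

$$-\tfrac83\,p\,h\,J_{12}\,t^4\sum_{j\ge3}(J_{1j}-J_{2j})^2$$

to leading order in $t$. The reservoir reveals the singlet because it couples differently to the two spins. The same mechanism is known in magnetic resonance as magnetic inequivalence [20].

The weights can be learned without knowing $J$. We use Theorem 11.3 of Ref. [21] in the following form. Take $L$ independent examples with $d$ features and labels in $[-1,1]$, fit them by least squares, and clip the predictions to $[-1,1]$. The expected test mean square error (MSE) is then at most

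$$8\,\mathrm{MSE}_{\rm lin}+c_*\,d\,(1+\ln L)/L .$$

Here $\mathrm{MSE}_{\rm lin}$ is the error of the best linear readout and $c_*$ is universal. Including the constant feature, $d=3$ suffices in (a) and $d=19$ in (b). Pseudo-inverse training therefore achieves the scaling of Theorem 1 on any input distribution, with a number of examples independent of $N$.

The factor $N$ cannot be removed, even if all spins are read.

**Theorem 2.** *Take Werner inputs and any $K$ settings, with pulses, fields and times chosen in advance and independently of $J$. With probability at least $1-\gamma$ over $J$, the following bounds hold, even for readouts that know $J$.*

*(a) For $p$ uniform on $[0,1]$, every linear readout has*

$$\mathrm{MSE}\ge\Big[12+\frac{18KN_m}{\gamma(N-1)}\Big]^{-1}.$$

*(b) If $\kappa=0$, every function of the $KN$ averages has, for some $p\in[1/3,2/3]$,*

$$\mathbb E(\hat p-p)^2\ge\Big[36\pi^2+27K+\frac{18KN_m}{\gamma(N-1)}\Big]^{-1}.$$

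On $[1/3,2/3]$ the negativity is affine in $p$. For fixed $K$ and small $\delta$, part (b) therefore shows that nonlinear processing of the averages also needs $\Omega(N/\delta^2)$ shots to estimate entanglement.

For noisy inputs, the optimum can be found exactly.

**Corollary.** *Let $p$ be uniform on $[0,1]$. Any machine that reads out linearly the averages of single-copy measurements, whatever its reservoir and observables, has*

$$\mathrm{MSE}\ge m(\varepsilon)=\frac{\varepsilon^2}{51(1-\varepsilon)^2+12\varepsilon^2}.$$

*Under the conditions of Theorem 1, the nine-setting machine has a linear readout with $\mathrm{MSE}\le m(\varepsilon)+10CN\nu$.*

Theorem 1 concerns times of order $N^{-1/2}$. At later times, energy conservation gives a weaker but still polynomial guarantee.

**Theorem 3.** *Let $h=\eta\sqrt N$ with $\eta\ne0$. There are $c,C>0$, depending only on $\eta$, such that the following holds for all $N\ge3$ and $T\ge12/\sqrt N$. Draw $\Delta t$ uniformly from $[T,2T]$. Use two settings, one without a pulse and one with the pulse $X_2$. With probability at least $c$ over $J$ and $\Delta t$, a linear readout of the total magnetization has $\mathbb E(\hat p-p)^2\le CN^2\nu$ for every Werner state.*

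Thus a fixed fraction of these reservoirs avoids exponential loss of signal, however long the evolution. This gives rigorous support, in the present model, to the observation of estimation beyond the scrambling time in Ref. [9].

### A. Domain generalization

Reference [7] also considered the states

$$\varrho^{(n)}_W(p)=(1-p)\frac{\mathbb I}{2^n}+p\,|{\rm GHZ}\rangle\langle{\rm GHZ}|,\qquad |{\rm GHZ}\rangle=\frac{|0\cdots0\rangle+|1\cdots1\rangle}{\sqrt2}.$$

We treat both this family and arbitrary $n$-qubit inputs.

**Theorem 4.** *Fix $n\ge3$ and $\gamma\in(0,1)$, and assume Eq. (4). There is a constant $C$, independent of $N>n$, such that with probability at least $1-\gamma$:*

*(a) With the single collective pulse $g_y^{\otimes n}$, a multiple of $\hat x_1$ estimates $p$ in $\varrho_W^{(n)}(p)$ with MSE at most $CN\nu$.*

*(b) With $12^n$ settings of individual pulses, linear readouts satisfy $\mathbb E\sum_P(\hat r_P-r_P)^2\le CN^{n-1}\nu$ for every $n$-qubit state.*

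*The exponent in (b) is optimal. For the inputs $(\mathbb I+pZ^{\otimes n})/2^n$, both bounds of Theorem 2 hold with $6/(N-1)$ replaced by $N/\binom Nn$.*

The readout in (a) has one weight and no offset, in line with the one-point calibration used in Ref. [7]. By Eq. (3), part (b) also controls the negativity across every bipartition.

## IV. Conclusions

An untuned Ising QELM in an unknown state estimates the entanglement of every two-qubit state from single-spin averages and collective pulses. Its shot cost is linear in the number of spins, which is optimal, and it reaches the noise floor of linear readouts. This scaling holds for every nonzero rescaled field, so it does not require operating near a phase transition.

The results have three limitations:

- The constants in Theorems 1 and 4 come from a compactness argument. They give scaling laws and do not predict the numerical error at $N=5$.
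- Theorem 3 holds with a constant probability, which our proof bounds only by a small number.
- The lower bounds concern single-spin averages. If correlators are available, $\langle Z_1Z_2\rangle=-p$ solves the Werner problem without any evolution.

It remains open whether collective pulses suffice in Theorem 4(b).

## Appendix A: Three lemmas

Let $\langle A,B\rangle=2^{-N}\mathrm{Tr}A^\dagger B$, with norm $\|\cdot\|$. Pauli strings are orthonormal in this inner product. The map $\mathcal L=i[H,\cdot]$ is anti-Hermitian, and we write $A(t)=e^{t\mathcal L}A$. Since $\mathbb ER=\mathbb I/D$ and $Z_i(t)$ is traceless,

$$\mathbb E\hat x_i=\sum_P\langle P,Z_i(\Delta t)\rangle\,\mathrm{Tr}(P\,G\varrho G^\dagger), \tag{A1}$$

where $P$ runs over the non-identity input strings.

We write $a\lesssim b$, or $b\gtrsim a$, if for every $\gamma>0$ there is a constant $C$, independent of $N$, such that $a\le Cb$ with probability at least $1-\gamma$. Finitely many such statements can be combined by a union bound.

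**Lemma 1.** *Fix $J$, a setting and an input. Let $W=\sum_iw_iZ_i$ have mean $\mu$ and single-shot variance $V$ when $R=\mathbb I/D$. Its average $\hat W$ satisfies*

$$\mathbb E\hat W=\mu,\qquad \mathbb E(\hat W-\mu)^2\le\nu V,\qquad \mathbb E_R\mathrm{Var}(\hat W|R)\ge(1-\kappa)V/N_m .$$

*Proof.* The map $\Phi(O)=\mathrm{Tr}_{\rm in}[O(G\varrho G^\dagger\otimes\mathbb I)]$ is unital and completely positive. The operator $A=\Phi(W(\Delta t)-\mu)$ is traceless, and $\mathbb E(\hat W|R)-\mu=\mathrm{Tr}(AR)$. The Kadison–Schwarz inequality gives $\mathrm{Tr}A^2/D\le V$. By Eq. (2), the conditional mean therefore has variance at most $\kappa V$.

By the law of total variance, the mean conditional variance of one shot lies in $[(1-\kappa)V,V]$. The shots are independent given $R$, and the claims follow. ∎

**Lemma 2.** *Let $h=\eta\sqrt N$ and $y_0=1/(8+8|\eta|)$. Let $P$ have exactly $k$ non-identity factors on sites other than $i$. For complex $z$ with $|\mathrm{Im}\,z|\le y_0$,*

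$$\mathbb E_J\,|\langle P,Z_i(z/\sqrt N)\rangle|^2\le4\Big/\binom{N-1}{k}.$$

*Proof.* We first bound moments by counting nested commutators, a standard method in the study of operator growth [22]. Put $\Lambda=|h|+\sqrt N$.

Expand $\|\mathcal L^lZ_i\|^2=(-1)^l\langle Z_i,\mathcal L^{2l}Z_i\rangle$ into words of $2l$ commutators with single terms of $H$. Each letter maps a Pauli string either to zero or to $\pm2$ times a Pauli string, multiplied by $h$ or by a coupling. It acts only if it touches the support, and it adds at most one site. Before step $m$, the support thus has at most $m$ sites.

Call a coupling letter *new* at its first occurrence and *repeated* afterwards. A word has zero expectation unless every coupling in it occurs at least twice. Contributing words therefore have at least as many repeated letters as new ones. Giving each new letter a factor $N^{-1/2}$ and each repeated letter a factor $N^{1/2}$ can only increase their absolute weight.

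At step $m$ there are at most $m$ field letters, $mN$ new letters and $m$ repeated letters. Since $|J_{ij}|\le1/2$, their total weight is at most

$$2\Big(m|h|+\tfrac12m\sqrt N+\tfrac12m\sqrt N\Big)=2m\Lambda .$$

Hence $\mathbb E\|\mathcal L^lZ_i\|^2\le(2l)!\,(2\Lambda)^{2l}$.

Real-time evolution preserves the norm, so only $\mathrm{Im}\,z$ matters. Expanding in it, and using Minkowski's inequality and $\sqrt{(2l)!}\le2^ll!$, we obtain

$$\big(\mathbb E\|Z_i(z/\sqrt N)\|^2\big)^{1/2}\le\sum_{l\ge0}\big(4\Lambda y_0/\sqrt N\big)^l=2 .$$

Finally, permutations fixing $i$ carry $P$ to at least $\binom{N-1}k$ distinct strings. The law of $J$ is permutation invariant, so their overlaps with $Z_i(z/\sqrt N)$ have the same law. Bessel's inequality completes the proof. ∎

**Lemma 3.** *Let $f_N$ be random functions, independent of $\tau$ and analytic for $|\mathrm{Im}\,z|<y_0$. Suppose that $\mathbb E|f_N(z)|\le A$ for all $N$ and $z$. If $|f_N^{(m)}(0)|\gtrsim1$ for some fixed $m$, then $|f_N(\tau)|\gtrsim1$.*

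*Proof.* Let $\Omega$ be a bounded open rectangle in the strip containing $0$ and $[\tau_0,\tau_1]$. Fix $\gamma$. By Markov's inequality and the hypothesis, there is $c>0$ such that, with probability at least $1-2\gamma$, $f_N$ lies in

$$\mathcal F=\Big\{f\text{ analytic on }\Omega:\ \int_\Omega|f|\le A|\Omega|/\gamma,\ \ |f^{(m)}(0)|\ge c\Big\}.$$

The mean-value inequality makes $\mathcal F$ locally bounded. By Montel's theorem and Fatou's lemma, it is compact under locally uniform convergence. It does not contain the zero function.

We claim that some $c'>0$ satisfies $\Pr_\tau(|f(\tau)|<c')\le\gamma$ for all $f\in\mathcal F$. Otherwise there are $f_j\in\mathcal F$ with $\Pr_\tau(|f_j(\tau)|<1/j)>\gamma$. A subsequence converges uniformly on $[\tau_0,\tau_1]$ to some $f\in\mathcal F$. This limit vanishes on a set of positive measure, so $f\equiv0$, a contradiction.

Thus $|f_N(\tau)|\ge c'$ with probability at least $1-3\gamma$. ∎

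## Appendix B: Proofs of Theorems 1 and 4(a,b)

With $b_i=\sum_{j\ne i}J_{ij}X_j$, direct commutation gives

$$\mathcal LZ_i=2Y_ib_i,\qquad \mathcal L^2Z_i=-4Z_ib_i^2+4h\sum_{j\ne i}J_{ij}(X_iX_j-Y_iY_j). \tag{B1}$$

*Werner states –* For $a=1,2$, set $\beta_a=\sum_{j\ge3}J_{aj}X_j$. Put $\beta=\beta_1-\beta_2$, and let $\tilde\beta$ be $\beta$ with each $X_j$ replaced by $Y_j$. Define

$$Q=\langle\beta,\beta\rangle=\sum_{j\ge3}(J_{1j}-J_{2j})^2 .$$

The operator $S$ commutes with $X_1X_2$, $X_1+X_2$ and $M$. Therefore

$$\mathcal LS=2\beta\,(Y_1Z_2-Z_1Y_2),$$

$$\mathcal L^2S=-4\beta^2(Y_1Y_2+Z_1Z_2)+4h\beta\,(X_1Z_2-Z_1X_2)-4h\tilde\beta\,(Y_1Z_2-Z_1Y_2).$$

Only two input strings occur in both $\mathcal L^2S$ and $\mathcal L^2Z_1$. They are $Y_1Y_2$ and $Z_1X_2$, whose coefficients in $\mathcal L^2Z_1$ are $-4hJ_{12}$ and $-8J_{12}\beta_1$. Hence

$$\langle S,\mathcal L^4Z_1\rangle=\langle\mathcal L^2S,\mathcal L^2Z_1\rangle=16hJ_{12}\big(Q+2\langle\beta,\beta_1\rangle\big).$$

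Exchanging sites 1 and 2 and adding gives

$$\langle S,\mathcal L^4(Z_1+Z_2)\rangle=64hJ_{12}Q . \tag{B2}$$

The same expressions show that the lower orders vanish.

Let $\lambda(t)=\langle S,Z_1(t)+Z_2(t)\rangle$ and $f_N(z)=\sqrt N\,\lambda(z/\sqrt N)$. Lemma 2 with $k=1$ bounds $\mathbb E|f_N(z)|$ uniformly. By Eq. (B2),

$$f_N^{(4)}(0)=64\eta J_{12}Q/N .$$

Clearly $|J_{12}|\gtrsim1$. Also $Q/N\gtrsim1$: for large $N$ this follows from the law of large numbers, and for the finitely many other $N$ from $Q>0$ almost surely. Lemma 3 now gives

$$|\lambda(\Delta t)|\gtrsim N^{-1/2}. \tag{B3}$$

By Eq. (A1), $\hat p=-(\hat x_1+\hat x_2)/\lambda(\Delta t)$ is unbiased. By Lemma 1, its MSE is at most $4\nu/\lambda(\Delta t)^2\lesssim N\nu$. This proves Theorem 1(a).

*All two-qubit states –* Since $Z_i(\Delta t)$ commutes with $Z^{\otimes N}$, only seven strings contribute to Eq. (A1):

$$Z_1,\quad Z_2,\quad Y_1X_2,\quad X_1Y_2,\quad X_1X_2,\quad Y_1Y_2,\quad Z_1Z_2 .$$

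For $i=1,2$, denote their overlaps with $Z_i(\Delta t)$ by $u_i,u_i',v_i,v_i',e_i^x,e_i^y,e_i^z$, in this order. All are real and at most 1 in modulus.

Write $r_{ab}=\mathrm{Tr}(\varrho\,\sigma^a\otimes\sigma^b)$, with $\sigma^0=\mathbb I$. The three settings without evolution give $r_{c0}$ and $r_{0c}$. The two evolved settings for a given $c$ have means

$$\mu_i^\pm=\pm\big(u_ir_{c0}+u_i'r_{0c}+v_ir_{ba}+v_i'r_{ab}\big)+e_i^xr_{aa}+e_i^yr_{bb}+e_i^zr_{cc}.$$

First take the half-differences of $\mu_i^\pm$ and subtract the known local terms. This leaves a $2\times2$ system for $(r_{ba},r_{ab})$, with determinant $v_1v_2'-v_2v_1'$.

Let $f_N(z)$ be $N$ times this determinant at time $z/\sqrt N$. Equation (B1) gives $f_N(z)=4J_{12}^2z^2+O(z^3)$. Lemma 2 and the Cauchy–Schwarz inequality bound $\mathbb E|f_N(z)|$. By Lemma 3, the determinant has modulus $\gtrsim N^{-1}$. By Lemma 2 and Markov's inequality, the four entries have modulus $\lesssim N^{-1/2}$. The inverse matrix therefore has norm $\lesssim\sqrt N$. The three values of $c$ give all six off-diagonal correlations.

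Next take the half-sums and add them over $i=1,2$. With $e^a=e^a_1+e^a_2$, the three values of $c$ give a circulant system for $(r_{xx},r_{yy},r_{zz})$ whose first row is $(e^x,e^y,e^z)$. One singular value is $|e^x+e^y+e^z|=|\lambda(\Delta t)|$, which Eq. (B3) controls. The other two equal

$$\Big(\tfrac12\big[(e^x-e^y)^2+(e^y-e^z)^2+(e^z-e^x)^2\big]\Big)^{1/2}\ge\frac{|e^x-e^y|}{\sqrt2}.$$

Let $f_N(z)$ be $\sqrt N(e^x-e^y)$ at time $z/\sqrt N$. Equation (B1) gives $f_N''(0)=16\eta J_{12}$, so Lemmas 2 and 3 yield $|e^x-e^y|\gtrsim N^{-1/2}$. This inverse also has norm $\lesssim\sqrt N$.

Each $r_P$ is thus a linear combination of at most 18 mean features, with coefficients of modulus $\lesssim\sqrt N$. Replace the means by the measured averages, each of which has MSE at most $\nu$. The triangle inequality in $L^2$ and Eq. (3) prove Theorem 1(b). ∎

*Noisy GHZ states –* After the pulse $g_y^{\otimes n}$, the GHZ state is stabilized by every $X_iX_j$ with $i,j\le n$. We have $\mathbb E\hat x_1=p\,s(\Delta t)$, where $s(t)$ is a signed sum of the overlaps of $Z_1(t)$ with the $2^n-1$ non-identity stabilizers.

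Each stabilizer has between 1 and $N-2$ non-identity factors outside site 1. Lemma 2 therefore bounds $\mathbb E|f_N(z)|$ for $f_N(z)=\sqrt N\,s(z/\sqrt N)$.

In Eq. (B1), the term $Z_1b_1^2$ anticommutes with $X_1X_2$. For $j\le n$, the term $Y_1Y_j$ anticommutes with $X_1X_l$ for any input site $l\ne1,j$. The two-site terms with $j>n$ are traceless on the reservoir. All these terms have zero mean, so

$$f_N''(0)=4\eta\sum_{j=2}^nJ_{1j}.$$

This has a continuous law independent of $N$. Lemma 3 gives $|s(\Delta t)|\gtrsim N^{-1/2}$, and Lemma 1 proves Theorem 4(a).

*All $n$-qubit states –* Let $P'$ be an input string with support $E$ of size $k$, and choose $i\in E$. Set $P=\sigma_i\prod_{j\in E\setminus\{i\}}X_j$, where $\sigma=Z$ for odd $k$ and $\sigma=Y$ for even $k$.

To reach $P$ from $Z_i$ with $k-1$ commutators, each one must add a site, so field terms do not contribute. The $(k-1)$-fold commutator with $iH_0$ is $\pm\sigma_i(2b_i)^{k-1}$. Hence $f_N(z)=N^{(k-1)/2}\langle P,Z_i(z/\sqrt N)\rangle$ satisfies

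$$f_N^{(k-1)}(0)=\pm2^{k-1}(k-1)!\prod_{j\in E\setminus\{i\}}J_{ij}.$$

Lemmas 2 and 3 give $|\langle P,Z_i(\Delta t)\rangle|\gtrsim N^{-(k-1)/2}$.

Use the $12^n$ pulses $\Pi G_0$, where $\Pi$ is any input Pauli string (including the identity) and $G_0\in\{g_x,g_y,g_z\}^{\otimes n}$. Choose $G_0$ with $G_0^\dagger PG_0=P'$. Average $\hat x_i$ over $\Pi$, with sign $+$ if $\Pi$ commutes with $P$ and sign $-$ otherwise.

All other strings cancel in Eq. (A1), leaving the mean $\langle P,Z_i(\Delta t)\rangle\,r_{P'}$. The MSE of the resulting estimate of $r_{P'}$ is $\lesssim N^{k-1}\nu$. Summing over $P'$ proves Theorem 4(b). ∎

## Appendix C: Lower bounds and input noise

Consider states $\varrho(p)=(\mathbb I+pB)/2^n$ for $p\in[0,1]$, where $B$ contains only strings acting on all $n$ input sites. Werner states have $B=-S$ and $\|B\|^2=3$. The family in Theorem 4 has $\|B\|^2=1$.

In setting $g$, write $\mathbb E\hat x_i=p\,s_{g,i}$, where $s_{g,i}=\langle GBG^\dagger,Z_i(\Delta t)\rangle$. Let $\Sigma=\sum_{g,i}s_{g,i}^2$.

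*Size of the signal –* The operator $GBG^\dagger$ also contains only strings acting on all $n$ sites. Place one copy of it on each $n$-element set of sites. These $\binom Nn$ operators are orthogonal.

By Bessel's inequality, their squared overlaps with $Z_1(\Delta t),\dots,Z_N(\Delta t)$ sum to at most $N\|B\|^2$. By permutation invariance of the law of $J$, all copies contribute equally in expectation. Therefore

$$\mathbb E_J\Sigma\le KN\|B\|^2\Big/\binom Nn . \tag{C1}$$

For Werner states the right side is $6K/(N-1)$. With probability at least $1-\gamma$, $\Sigma$ is at most this bound divided by $\gamma$. It remains to bound the error in terms of $\Sigma$.

*Linear readouts –* Let $\hat p=w_0+\sum_{g,i}w_{g,i}\hat x_{g,i}$ and $y=\sum_{g,i}w_{g,i}s_{g,i}$. Averaged over uniform $p$, the squared bias is at least $(1-y)^2/12$.

For $R=\mathbb I/D$, the evolved state is at least $(1-p)2^{-N}\mathbb I$. The single-shot variance of $\sum_iw_{g,i}Z_i$ is therefore at least $(1-p)\sum_iw_{g,i}^2$. The settings are independent given $R$, and $\kappa\le1/3$. By Lemma 1, the variance of $\hat p$, averaged over $p$, is at least $|w|^2/(3N_m)$.

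Using $y^2\le|w|^2\Sigma$ and minimizing over $y$, we obtain

$$\mathrm{MSE}\ge\frac{(1-y)^2}{12}+\frac{y^2}{3N_m\Sigma}\ge\frac1{12+3N_m\Sigma}.$$

If $\Sigma=0$, then $y=0$ and the final bound still holds. This proves Theorem 2(a) and its $n$-qubit version.

*Arbitrary functions of the averages –* Let $\kappa=0$ and fix a setting. An outcome $z\in\{\pm1\}^N$ has law

$$\mathsf P_p(z)=2^{-N}\Big(1+p\sum_{E\ne\emptyset}\phi_E\prod_{i\in E}z_i\Big),\qquad \phi_E=\Big\langle GBG^\dagger,\prod_{i\in E}Z_i(\Delta t)\Big\rangle .$$

Here $\phi_{\{i\}}=s_{g,i}$, and $\sum_E\phi_E^2\le\|B\|^2$ by Bessel's inequality.

First take $p=0$ and $m\ge1$ shots. All recorded bits are then independent and uniform. The score of the averages is the conditional expectation of the full score, which equals $m\sum_E\phi_E\prod_{i\in E}\hat x_i$. The $\hat x_i$ are independent and centered, with variance $1/m$. Their Fisher information is thus

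$$\sum_E\phi_E^2\,m^{2-|E|}\le m|s_g|^2+\|B\|^2 . \tag{C2}$$

For a general $p<1$, use the identity

$$\mathsf P_{p+(1-p)\theta}=p\,\mathsf P_1+(1-p)\,\mathsf P_\theta .$$

Each shot comes from $\mathsf P_\theta$ with probability $1-p$ and from $\mathsf P_1$ otherwise. Reveal the number $m$ of shots of the first kind, together with the separate averages of both kinds. This can only increase the Fisher information.

Only the averages of the first kind depend on $\theta$, and $\mathbb Em=(1-p)N_m$. Applying Eq. (C2) at $\theta=0$ and summing over settings gives, for $p\le2/3$,

$$F(p)\le\frac{(1-p)N_m\Sigma+K\|B\|^2}{(1-p)^2}\le3N_m\Sigma+9K\|B\|^2 .$$

The van Trees inequality [23] bounds the Bayes MSE below by $1/(F_0+\mathbb E_pF)$. Here $F_0$ is the Fisher information of a smooth prior vanishing at the ends of its interval. The prior $6\sin^2[\pi(3p-1)]$ on $[1/3,2/3]$ has $F_0=36\pi^2$. This proves Theorem 2(b) and its $n$-qubit version. ∎

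*Proof of the Corollary –* Given the input, the mean of a linear readout has the form $w_0+\sum_Po_Pr_P$. By Jensen's inequality, replacing the readout by this mean cannot increase the MSE.

Let $y=-(o_{xx}+o_{yy}+o_{zz})$, so that $|o|^2\ge y^2/3$. Equation (2), applied to $\xi$, has $\kappa=1/17$. Hence

$$\mathrm{MSE}\ge\frac{[1-(1-\varepsilon)y]^2}{12}+\frac{\varepsilon^2|o|^2}{17}\ge\frac{[1-(1-\varepsilon)y]^2}{12}+\frac{\varepsilon^2y^2}{51}\ge m(\varepsilon).$$

For exact $r_P$, equality holds when $w_0$ centers the error, the only nonzero weights are $o_{xx}=o_{yy}=o_{zz}=-y_*/3$, and

$$y_*=\frac{51(1-\varepsilon)}{51(1-\varepsilon)^2+12\varepsilon^2}\le\frac{21}4 .$$

Now insert the estimates of Theorem 1(b). They are unbiased for each input, so they add at most $(y_*^2/3)\,CN\nu\le10CN\nu$ to the MSE. ∎

## Appendix D: Proof of Theorem 3

The argument uses a conserved quantity to bound a late-time correlation, as in Mazur's bound [24]. Let $a=\langle X_1X_2,M(\Delta t)\rangle$.

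Energy conservation gives $\langle H,M(t)\rangle=hN$, and so $\langle H_0,M(t)\rangle=h[N-\langle M,M(t)\rangle]$. Permutation invariance and Bessel's inequality then give

$$\binom N2\mathbb E[J_{12}a]=h\,\mathbb E[N-\langle M,M(\Delta t)\rangle],\qquad \mathbb Ea^2\le\frac2{N-1}\le\frac3N . \tag{D1}$$

Write $\mathbb E_J\langle M,M(t)\rangle=N\int\cos(\omega t)\,d\mu(\omega)$, where $\mu$ is the averaged spectral probability measure. Equation (B1) gives its second moment,

$$m_2=\frac{\mathbb E\|\mathcal LM\|^2}{N}=\frac{N-1}3\ge\frac{2N}9 .$$

The operators $Z_ib_i^2$ in Eq. (B1) are orthogonal to each other and to the field terms. Moreover, $\|b_i^2\|^2\le3(\sum_jJ_{ij}^2)^2\le3N^2/16$. The fourth moment therefore satisfies

$$m_4=\frac{\mathbb E\|\mathcal L^2M\|^2}{N}\le(3+6\eta^2)N^2 .$$

The Paley–Zygmund inequality states that $\Pr(\zeta\ge\mathbb E\zeta/2)\ge(\mathbb E\zeta)^2/(4\,\mathbb E\zeta^2)$ for $\zeta\ge0$. Applied to $\omega^2$, it shows that the set $|\omega|\ge\sqrt N/3$ has measure at least

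$$c_0=\frac1{81(3+6\eta^2)} .$$

On this set, the average of $\cos\omega t$ over $[T,2T]$ is at most $2/(|\omega|T)\le1/2$. Hence $\mathbb E[N-\langle M,M(\Delta t)\rangle]\ge c_0N/2$.

Equation (D1) and $|J_{12}|\le1/2$ now give $\mathbb E|a|\ge2c_0|\eta|/\sqrt N$. A second use of Paley–Zygmund yields

$$\Pr\big(|a|\ge c_0|\eta|/\sqrt N\big)\ge c_0^2\eta^2/3 .$$

The pulse $X_2$ reverses $Y_1Y_2$ and $Z_1Z_2$ and preserves $X_1X_2$. The measured magnetizations $\hat M$ and $\hat M'$ of the two settings thus satisfy $\mathbb E(\hat M+\hat M')=-2pa$.

For $R=\mathbb I/D$, the evolved state is at most $4\cdot2^{-N}\mathbb I$, so the single-shot variance of $M$ is at most $4N$. By Lemma 1, the estimate $\hat p=-(\hat M+\hat M')/(2a)$ has MSE at most $4N\nu/a^2$. On the event above, this is at most $4N^2\nu/(c_0\eta)^2$. ∎
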